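\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of $\Gamma$-convergence\\ for the plane to wrinkles transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

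\begin{abstract}
We give a short, self-contained proof of the theorem of Bella and Marziani which identifies the $\Gamma$-limit of the excess energy of a thin elastic sheet near the boundary between its flat and wrinkled parts. The limit is a convex functional on measures with a prescribed marginal. For the $\Gamma$-$\limsup$ inequality we average the limiting measure over dilations. This preserves the marginal exactly and gives scale-invariant derivative bounds, from which the error estimates follow in a few lines. Compactness and the $\Gamma$-$\liminf$ inequality are obtained together from the Riesz representation theorem.
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the energy of a thin elastic sheet near the line where its wrinkles end.

The motivating example is an annulus of thickness $h$, pulled radially so that it wrinkles near the inner boundary and stays flat near the outer one. Bella and Kohn~\cite{BeKo} showed that its minimal energy exceeds that of the relaxed problem by an amount of order $h$. To go beyond this scaling law, Bella~\cite{Be} introduced a model on a rectangle, in which the length to be absorbed by wrinkles grows linearly with the distance $x$ from the flat region. He proved that the minimal excess energy, divided by $h$, has a limit. Bella and Marziani~\cite{BeMa} then found the $\Gamma$-limit of the rescaled excess energies as $L:=h^{-1/2}\to\infty$. They describe the wrinkles by a measure $\mu$ in the position $x$ and the frequency $k$, and obtain the functional
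\[
 \int\Big[k^2+\frac1{4k^2}\Big(\frac{\di\mu_{,x}}{\di\mu}\Big)^2\Big]\di\mu\,,
\]
under the constraint that the $x$-marginal of $\mu$ has density $2x$ on $(0,1)$. Marziani~\cite{Ma} has recently adapted their strategy to the annulus.

Our purpose is to give a simpler proof of the theorem of~\cite{BeMa}, restated below as Theorem~\ref{theo:main}. Most of the original proof is devoted to the recovery sequence. There the measure is disintegrated, dilated and discretized in $k$, and the squared Fourier amplitudes are extended and convolved in $x$ at a scale $\eps$. Convolution destroys the constraint, most seriously near $x=0$. A correction factor is therefore inserted, and has to be estimated together with two of its derivatives. After a cut-off at a second scale $\delta$, the errors include $L^2\delta^3$ and a multiple of $L^{-2}\delta^{-2}\eps^{-1}$. These are balanced by a choice of parameters adapted to~$\mu$.

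The starting point here is that the density $2x$ is invariant under the dilations $\beta(x)\mapsto t^{-1}\beta(tx)$. One can thus smooth by averaging over dilations instead of translations. The construction has two steps.
\begin{enumerate}
\item We average the part of $\mu$ in each frequency interval over dilations with $t$ slightly less than $1$ (Lemma~\ref{lem:average}). The constraint is kept exactly, no extension beyond $x=1$ is needed, and the energy increases by a factor close to $1$ at most. Moreover, each $x$-derivative of the resulting amplitudes costs only a factor $1/x$.
\item We cut off at $x=1/L$ and build the in-plane displacement (Lemma~\ref{lem:inplane}). By the derivative bounds, the terms of the energy that should disappear are controlled by $L^{-2}\int_{1/L}^1x^{-2}\dx\le 1/L$. This estimate does not use the finiteness of the energy of $\mu$.
\end{enumerate}
The width of the averaging kernel and the spacing of the frequencies are governed by one integer $n$. It only has to tend to infinity slowly enough, independently of $\mu$.

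Several ingredients come from earlier work. The measure formulation, the grouping of frequencies into intervals, the idea of smoothing the \emph{squared} amplitudes, and the basic estimate~\eqref{eq:basic} are from~\cite{BeMa}, where a single dilation is also used to enlarge the domain. The use of a period much shorter than $L$, the cut-off, and the ansatz for the in-plane displacement go back to~\cite{Be}; see also~\cite{BeMa}. In~\cite{Be}, pointwise derivative bounds are derived for minimizers from the Euler--Lagrange equation; here the averaging supplies such bounds for every $\mu$. Convolution on the multiplicative group is a classical device, and our treatment of square roots is in the spirit of Glaeser~\cite{Gl}. The duality argument in the lower bound is standard for functionals of Benamou--Brenier type; compare~\cite[Section~5.3.1]{Sa}. No result of these works is used in the proofs.

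In Section~\ref{sec:setting} we recall the model and state the theorem. Section~\ref{sec:preliminaries} collects three elementary facts. Compactness and the lower bound are proved in Section~\ref{sec:lower}, and the upper bound in Section~\ref{sec:upper}.

\section{Setting of the problem and main result}\label{sec:setting}

\noindent\textbf{Notation.}
\begin{enumerate}[label=$(\alph*)$]
\item $\Omega:=(-1,1)\times\R$, $Q:=(0,1)\times\R$ and $x_+:=\max\{x,0\}$;
\item dots denote derivatives of functions of one variable, and $u_{,x},u_{,xy},\dots$ denote partial derivatives;
\item if $f(x,y)$ is periodic in $y$, then $\av f(x)$ is the mean of $f(x,\cdot)$ over a period;
\item $\M_b(\Omega)$ is the space of finite signed Radon measures on $\Omega$, with the weak-$*$ convergence given by duality with $C_0(\Omega)$, and $\M_b^+(\Omega)$ is the cone of nonnegative measures;
\item $|\mu|$ is the total variation of $\mu$, and $\mu_{,x}$ is its distributional derivative in the first variable.
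\end{enumerate}

\noindent\textbf{The model.}
The sheet has an in-plane displacement $w=(w_1,w_2)\in\A_L^{\rm in}$ and an out-of-plane displacement $u\in\A_L^{\rm out}$. These spaces consist of the functions on $\Omega$ which are $2L$-periodic in $y$ and are, on bounded subsets of $\Omega$, of class $W^{1,2}$ and $W^{2,2}$ respectively. The rescaled excess F\"oppl--von K\'arm\'an energy of~\cite{BeMa} is
\begin{equation}\label{def:FL}
\begin{split}
\F_L(w,u):={}&L^2\int_{-1}^1\Big\langle\Big(w_{1,x}+\frac{u_{,x}^2}{2L^2}-1\Big)^2+\Big(w_{2,y}+\frac{u_{,y}^2}{2}-x\Big)^2\Big\rangle\dx-\frac{L^2}3\\
&+\int_{-1}^1\big\langle(L^2w_{1,y}+w_{2,x}+u_{,x}u_{,y})^2\big\rangle\dx\\
&+\int_{-1}^1\av{u_{,x}^2+u_{,yy}^2}\dx+\int_{-1}^1\Big\langle\frac{2u_{,xy}^2}{L^2}+\frac{u_{,xx}^2}{L^4}\Big\rangle\dx\,.
\end{split}
\end{equation}
Set $e_0:=1$, $e_k(y):=\sqrt2\sin(ky)$ for $k>0$, and $e_k(y):=\sqrt2\cos(ky)$ for $k<0$.

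\begin{definition}[The measures $\mu^L$]\label{def:muL}
For $u\in\A_L^{\rm out}$ let $a_k:=\av{u\,e_k}$, $k\in\frac\pi L\Z$, be its Fourier coefficients. We define $\mu^L(u)\in\M_b^+(\Omega)$ by
\[
\mu^L(u):=\sum_{k\in\frac\pi L\Z}k^2a_k^2(x)\dx\otimes\delta_k\,,\qquad\text{so that}\qquad
\mu^L_{,x}(u)=\sum_{k\in\frac\pi L\Z}2k^2a_k(x)\dot a_k(x)\dx\otimes\delta_k\,.
\]
\end{definition}

\begin{definition}[Convergence]\label{def:convergence}
Pairs $(w^L,u^L)\in\A_L^{\rm in}\times\A_L^{\rm out}$ converge to $\mu\in\M_b^+(\Omega)$ as $L\to\infty$ if $\mu^L(u^L)\stackrel*\rightharpoonup\mu$ and $\mu^L_{,x}(u^L)\stackrel*\rightharpoonup\mu_{,x}$.
\end{definition}

Let $\M_\infty$ be the set of $\mu\in\M_b^+(\Omega)$ such that $\mu_{,x}\in\M_b(\Omega)$, $\mu_{,x}\ll\mu$, and the $x$-marginal of $\mu$ is $2x_+\dx$. The last condition says that $\mu((-1,0]\times\R)=0$ and $\int_Q\phi(x)\di\mu=\int_0^12x\phi(x)\dx$ for all $\phi\in C_c^\infty(0,1)$. In particular $\mu$ is a probability measure on $Q$. The limit functional is
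\begin{equation}\label{def:Finfty}
\F_\infty(\mu):=\int_Q\Big[k^2+\frac1{4k^2}\Big(\frac{\di\mu_{,x}}{\di\mu}\Big)^2\Big]\di\mu\qquad\text{for }\mu\in\M_\infty\,,
\end{equation}
and $\F_\infty:=+\infty$ outside $\M_\infty$. On the line $k=0$ we read $0/0$ as $0$ and $c/0$ as $+\infty$ for $c>0$; see Remark~\ref{rem:zero}.

\begin{theorem}[$\Gamma$-convergence; {\cite[Theorem~2.5]{BeMa}}]\label{theo:main}
Let $\F_L$ and $\F_\infty$ be given by~\eqref{def:FL} and~\eqref{def:Finfty}.
\begin{itemize}
\item[$a)$] $($Compactness$)$. If $L\to\infty$ and $\sup_L\F_L(w^L,u^L)<\infty$, then a subsequence of $(w^L,u^L)$ converges to some $\mu\in\M_\infty$.
\item[$b)$] $(\Gamma$-convergence$)$. If $(w^L,u^L)$ converges to $\mu$, then
\[
\liminf_{L\to\infty}\F_L(w^L,u^L)\ge\F_\infty(\mu)\,.
\]
For every $\mu\in\M_\infty$ there are $(w^L,u^L)\in\A_L^{\rm in}\times\A_L^{\rm out}$, $L>0$, converging to $\mu$ with
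\[
\limsup_{L\to\infty}\F_L(w^L,u^L)\le\F_\infty(\mu)\,.
\]
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{sec:preliminaries}

The functions $e_k$, $k\in\frac\pi L\Z$, form an orthonormal basis for the mean over $(-L,L)$, and $\dot e_k=k\,e_{-k}$. Hence Plancherel's identity gives, whenever the derivative on the left is square integrable,
\begin{equation}\label{eq:plancherel}
\av{(\partial_x^i\partial_y^ju)^2}=\sum_k k^{2j}\big(a_k^{(i)}\big)^2\,.
\end{equation}

If $f$ is $2\ell$-periodic in $y$, we denote by $Pf$ the $2\ell$-periodic function determined by $(Pf)_{,y}=f-\av f$ and $\av{Pf}=0$. The operator $P$ is linear, commutes with $\partial_x$, and annihilates functions of $x$ alone. Since $Pf(x,\cdot)$ vanishes somewhere,
\begin{equation}\label{eq:P}
|Pf|\le\int_{-\ell}^{\ell}|f-\av f|\dy\le4\ell\,\av{|f|}\,.
\end{equation}

Finally, for $\mu\in\M_\infty$, $\phi\in C_c^\infty(-1,1)$ and every Borel set $I\subset\R$,
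\begin{equation}\label{eq:parts}
-\int_{(-1,1)\times I}\dot\phi(x)\di\mu=\int_{(-1,1)\times I}\phi(x)\di\mu_{,x}\,.
\end{equation}
Indeed, as functions of $I$ both sides are finite signed measures on $\R$. By the definition of $\mu_{,x}$ they agree on test functions in $C_c^\infty(\R)$, so they are equal.

\begin{remark}\label{rem:zero}
If $\F_\infty(\mu)<\infty$, then $\mu_{,x}$ vanishes on the line $k=0$. By~\eqref{eq:parts} with $I=\{0\}$, the restriction of $\mu$ to this line is a constant multiple of $\dx$. It vanishes for $x<0$, so it is zero. The value assigned to $0/0$ in~\eqref{def:Finfty} is therefore irrelevant.
\end{remark}

\section{Compactness and lower bound}\label{sec:lower}

\begin{prop}[Compactness and lower bound]\label{prop:lower}
Let $L\to\infty$ and $\sup_L\F_L(w^L,u^L)<\infty$. Then, along a subsequence, $(w^L,u^L)$ converges to some $\mu\in\M_\infty$ and $\F_\infty(\mu)\le\liminf_L\F_L(w^L,u^L)$.
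\end{prop}

This contains part $a)$ of Theorem~\ref{theo:main}. It also gives the first inequality in part $b)$: if the lower limit there is finite, apply the proposition to a subsequence that attains it.

\begin{proof}
Write $\mu^L:=\mu^L(u^L)$ and $S_L:=\int_{-1}^1\av{(u^L_{,x})^2}\dx$. By~\eqref{eq:plancherel}, the $x$-marginal of $\mu^L$ has density $p^L:=\av{(u^L_{,y})^2}$, and $\int k^2\di\mu^L=\int_{-1}^1\av{(u^L_{,yy})^2}\dx$.

\medskip\noindent
\textit{Step 1: we extract a limit.}
Since $\av{w^L_{2,y}}=0$ and $p^L\ge0$, Jensen's inequality gives
\[
\Big\langle\Big(w^L_{2,y}+\frac{(u^L_{,y})^2}2-x\Big)^2\Big\rangle\ge\Big(\frac{p^L}2-x\Big)^2\ge\Big(\frac{p^L}2-x_+\Big)^2+(-x)_+^2\,.
\]
The last term has integral $1/3$ over $(-1,1)$. Dropping nonnegative terms from~\eqref{def:FL}, we find
\begin{equation}\label{eq:basic}
\F_L(w^L,u^L)\ge\frac{L^2}4\int_{-1}^1(p^L-2x_+)^2\dx+\int_\Omega k^2\di\mu^L+S_L\,.
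\end{equation}
In particular $p^L\to2x_+$ in $L^2(-1,1)$, and the masses of $\mu^L$ are bounded. By Definition~\ref{def:muL} and the Cauchy--Schwarz inequality, every bounded continuous $\varphi$ satisfies
\begin{equation}\label{eq:CS}
\int_\Omega|\varphi|\di|\mu^L_{,x}|=\sum_k\int_{-1}^1|\dot a_k|\,|2k^2a_k\varphi(x,k)|\dx\le S_L^{1/2}\,\|2k\varphi\|_{L^2(\mu^L)}\,.
\end{equation}
Taking $\varphi=1$ bounds $|\mu^L_{,x}|(\Omega)$. Along a subsequence, therefore, $S_L\to S$, $\mu^L\stackrel*\rightharpoonup\mu\in\M_b^+(\Omega)$, and $\mu^L_{,x}$ converges weakly-$*$ to a finite measure, which must be $\mu_{,x}$.

By~\eqref{eq:basic} we have $\mu^L(\{|k|>R\})\le C/R^2$, so no mass escapes in the $k$-direction. Hence $\int\phi(x)\di\mu=\lim_L\int\phi\,p^L\dx=\int2x_+\phi\dx$ for all $\phi\in C_c(-1,1)$. Thus $\mu$ has the required marginal.

\medskip\noindent
\textit{Step 2: we show that $\mu_{,x}\ll\mu$ and bound the energy.}
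For $\varphi\in C_c(\Omega)$, passing to the limit in~\eqref{eq:CS} gives
\[
\Big|\int_\Omega\varphi\di\mu_{,x}\Big|\le S^{1/2}\,\|2k\varphi\|_{L^2(\mu)}\,.
\]
So $2k\varphi\mapsto\int\varphi\di\mu_{,x}$ is a well-defined linear functional of norm at most $S^{1/2}$ on a subspace of $L^2(\mu)$. By the Riesz representation theorem there is $\gamma\in L^2(\mu)$ with $\int\gamma^2\di\mu\le S$ and $\mu_{,x}=2k\gamma\,\mu$. Hence $\mu\in\M_\infty$. Since $\int k^2\di\mu\le\liminf_L\int k^2\di\mu^L$, we conclude from~\eqref{eq:basic} that
\[
\F_\infty(\mu)\le\int_\Omega k^2\di\mu+S\le\liminf_{L\to\infty}\F_L(w^L,u^L)\,.\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{prop}[Upper bound]\label{prop:upper}
For every $\mu\in\M_\infty$ there are $(w^L,u^L)\in\A_L^{\rm in}\times\A_L^{\rm out}$ which converge to $\mu$ and satisfy $\limsup_{L\to\infty}\F_L(w^L,u^L)\le\F_\infty(\mu)$.
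\end{prop}

The proof uses two lemmas. For each integer $n\ge2$ fix a nonnegative $\theta\in C_c^\infty(1-\frac1n,1)$ such that $\rho:=\theta^4$ satisfies $\int t\rho(t)\dt=1$. Then
\begin{equation}\label{eq:kappa}
1\le\int\rho(t)\frac{\dt}t\le\kappa_n:=\Big(1-\frac1n\Big)^{-2}\le4\,.
\end{equation}
Throughout this section $C_n$ denotes a constant which depends only on $n$ and may change from line to line. We write $(s,\xi)$ for the variables of $\mu$, and $g:=\di\mu_{,x}/\di\mu$. For a Borel set $I\subset\R$ and $x\in(0,1]$ define
\begin{equation}\label{def:b}
b_I(x):=\frac1x\int_{(0,1)\times I}\rho\Big(\frac sx\Big)\di\mu(s,\xi)\,,\qquad c_I:=\sqrt{b_I}\,,\qquad m_I(x):=\frac1x\,\mu\big((0,x)\times I\big)\,.
\end{equation}
The function $b_I$ is smooth, only points with $s<x$ contribute to it, and $b_I$ and $m_I$ are additive in $I$.

\begin{lemma}[Averaging over dilations]\label{lem:average}
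Let $\mu\in\M_\infty$ and let $I\subset\R$ be a Borel set.
\begin{enumerate}[label=$(\roman*)$]
\item\label{it:constraint} $b_\R(x)=2x$ and $m_\R(x)=x$.
\item\label{it:derivatives} $c_I\in W^{2,\infty}(\delta,1)$ for every $\delta\in(0,1)$, and $|x^ic_I^{(i)}|^2\le C_nm_I$ a.e.\ for $i=0,1,2$.
\item\label{it:energy} For every $r\in(0,1]$,
\begin{gather*}
\int_0^1b_I\dx\le\kappa_n\,\mu\big((0,1)\times I\big)\,,\qquad
\int_0^1|\dot b_I|\dx\le\kappa_n\,|\mu_{,x}|\big((0,1)\times I\big)\,,\\
\int_0^r\dot c_I^{\,2}\dx\le\frac14\int_{(0,r)\times I}g^2\di\mu\,.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:constraint} The marginal of $\mu$ is $2s\di s$. Hence $m_\R(x)=x$ and
\[
b_\R(x)=\frac1x\int_0^x\rho\Big(\frac sx\Big)2s\di s=2x\int t\rho(t)\dt=2x\,.
\]

\ref{it:derivatives} We drop the index $I$. For $i=0,1,2$ we have
\[
x^i\partial_x^i\big[x^{-1}\rho(s/x)\big]=x^{-1}\rho_i(s/x)\,,\qquad\text{where}\quad\rho_i(t):=(-1)^i\frac{{\rm d}^i}{{\rm d}t^i}\big(t^i\rho(t)\big)\,.
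\]
Since $\rho=\theta^4$, the product rule gives $|\rho_i|\le C_n\theta^{4-i}=C_n\rho^{1-i/4}$. The restriction of $x^{-1}\mu$ to $(0,x)\times I$ has mass $m(x)$, so H\"older's inequality for this measure yields
\[
b\le C_nm\,,\qquad|x\dot b|\le C_nb^{3/4}m^{1/4}\,,\qquad|x^2\ddot b|\le C_nb^{1/2}m^{1/2}\,.
\]
The first bound is the case $i=0$. For $\eps>0$ the smooth function $c_\eps:=\sqrt{b+\eps}$ satisfies $b\le c_\eps^2$, and therefore
\[
|x\dot c_\eps|=\frac{|x\dot b|}{2c_\eps}\le C_nm^{1/2}\,,\qquad
|x^2\ddot c_\eps|\le\frac{|x^2\ddot b|}{2c_\eps}+\frac{|x\dot b|^2}{4c_\eps^3}\le C_nm^{1/2}\,.
\]
As $\eps\to0$ we have $c_\eps\to c$ uniformly, hence weakly-$*$ in $W^{2,\infty}(\delta,1)$, and these bounds pass to the limit.

\ref{it:energy} Observe that $\partial_x[x^{-1}\rho(s/x)]=-\partial_s[sx^{-2}\rho(s/x)]$. By~\eqref{eq:parts},
\begin{equation}\label{eq:bdot}
\dot b_I(x)=\frac1x\int_{(0,1)\times I}\frac sx\,\rho\Big(\frac sx\Big)g\di\mu\,.
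\end{equation}
The first two inequalities follow by integrating~\eqref{def:b} and~\eqref{eq:bdot} in $x$, substituting $t=s/x$, and using~\eqref{eq:kappa}.

For the third, note that $\dot c_I^{\,2}=\dot b_I^2/(4b_I)$ where $b_I>0$. At the zeros of $b_I$ in $(0,1)$ we have $\dot c_I=0$, because $c_I$ is nonnegative and of class $C^1$. The Cauchy--Schwarz inequality in~\eqref{eq:bdot} thus gives
\[
\dot c_I^{\,2}(x)\le\frac1{4x}\int_{(0,1)\times I}\Big(\frac sx\Big)^2\rho\Big(\frac sx\Big)g^2\di\mu\,.
\]
Now integrate over $x\in(0,r)$. The integral $\int_0^r(s/x)^2\rho(s/x)\frac{\dx}x=\int_{s/r}^\infty t\rho(t)\dt$ is at most $1$, and vanishes for $s\ge r$.
\end{proof}

\begin{lemma}[Construction of $w$]\label{lem:inplane}
Let $L\ge n$ and $0<\ell\le2n$, with $L/\ell\in\N$. Let $u=\sum_ka_k(x)e_k(y)$ be a finite sum over $k\in\frac\pi\ell\Z\setminus\{0\}$, whose coefficients $a_k\in W^{2,\infty}(-1,1)$ vanish for $x\le1/L$. Assume that
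\begin{equation}\label{eq:hyp}
\av{(\partial_x^iu_{,y})^2}\le A\,x^{1-2i}\qquad\text{for a.e. }x\in(0,1)\text{ and }i=0,1,2\,.
\end{equation}
Then there is $w\in\A_L^{\rm in}$ such that
\[
\F_L(w,u)\le\int_0^1\av{u_{,x}^2+u_{,yy}^2}\dx+L^2\int_0^1\Big(\frac{\av{u_{,y}^2}}2-x\Big)^2\dx+\frac CL\,,
\]
where $C$ depends only on $A$ and $n$.
\end{lemma}

\begin{proof}
With $P$ as in Section~\ref{sec:preliminaries}, set
\[
w_2:=-\frac12P(u_{,y}^2)-\int_0^x\av{u_{,x}u_{,y}}\dx'\,,\qquad w_1:=x-\frac1{L^2}P(w_{2,x}+u_{,x}u_{,y})\,.
\]
Both are $2\ell$-periodic trigonometric polynomials in $y$ with coefficients Lipschitz in $x$, so $w\in\A_L^{\rm in}$. Since $\av{w_{2,x}+u_{,x}u_{,y}}=0$, we have
\[
L^2w_{1,y}+w_{2,x}+u_{,x}u_{,y}=0\,,\qquad w_{2,y}+\frac{u_{,y}^2}2=\frac{\av{u_{,y}^2}}2\,.
\]
So the second line of~\eqref{def:FL} vanishes. The part $x<0$ of the term containing $w_{2,y}$ cancels $-L^2/3$, and the part $x>0$ is the second term in the statement. It remains to bound
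\[
\frac1{L^2}\int_{-1}^1\Big\langle\Big(L^2(w_{1,x}-1)+\frac{u_{,x}^2}2\Big)^2+2u_{,xy}^2+\frac{u_{,xx}^2}{L^2}\Big\rangle\dx\,,
\]
where, by the definition of $w$,
\[
L^2(w_{1,x}-1)=P^2\big(u_{,xy}^2+u_{,y}u_{,xxy}\big)-P\big(u_{,xx}u_{,y}+u_{,x}u_{,xy}\big)\,.
\]
The integrand vanishes for $x\le1/L$, so let $x>1/L$. Since $u=Pu_{,y}$, the bounds~\eqref{eq:P} and~\eqref{eq:hyp} give $u_{,x}^2\le C/x$ and $u_{,xx}^2\le C/x^3$. By the Cauchy--Schwarz inequality, each of the four products $f$ in the last display satisfies $\av{|f|}\le C/x$. Hence $L^2|w_{1,x}-1|\le C/x$, again by~\eqref{eq:P}. Finally $\av{u_{,xy}^2}\le C/x$ and $L^{-2}u_{,xx}^2\le C/x$. The quantity to be bounded is thus at most $CL^{-2}\int_{1/L}^1x^{-2}\dx\le C/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\textit{Step 1: we define $u^L$.}
Let $2\le n\le L$; the integer $n$ will be chosen in Step~2. Put $\ell:=L/\lfloor L/n\rfloor$, so that $n\le\ell\le2n$ and $L/\ell\in\N$. Choose $R\in\frac\pi\ell\N$ so large that $R\ge L$ and $\mu(\{|\xi|\ge R\})\le L^{-3}$. Let $K:=\{k\in\frac\pi\ell\Z:0<|k|\le R\}$, and for $k\in K$ set
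\[
I_k:=\Big[k-\frac\pi\ell,\,k\Big)\quad\text{if }k>0\,,\qquad I_k:=\Big[k,\,k+\frac\pi\ell\Big)\quad\text{if }k<0\,.
\]
These intervals partition $[-R,R)$, and
\begin{equation}\label{eq:bins}
|\xi|\le|k|\quad\text{and}\quad|k-\xi|\le\frac\pi n\qquad\text{for }\xi\in I_k\,.
\end{equation}
Write $b_k:=b_{I_k}$ and $c_k:=c_{I_k}$. Fix a smooth function $\psi$ with $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$ and $0\le\dot\psi\le2$. We define
\[
u^L(x,y):=\psi(Lx)\sum_{k\in K}\frac{c_k(x)}k\,e_k(y)\,,
\]
extended by zero to $x\le0$. Then $u^L\in\A_L^{\rm out}$ and, since $K\subset\frac\pi L\Z$,
\begin{equation}\label{eq:muL}
\mu^L:=\mu^L(u^L)=\sum_{k\in K}\psi(Lx)^2\,b_k(x)\dx\otimes\delta_k\,.
\end{equation}

\medskip\noindent
\textit{Step 2: we define $w^L$ and choose $n$.}
For $i\le2$ we have $|\partial_x^i[\psi(Lx)]|\le Cx^{-i}$ with an absolute constant $C$. By~\eqref{eq:plancherel} and Lemma~\ref{lem:average}~\ref{it:constraint},~\ref{it:derivatives},
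\[
\av{(\partial_x^iu^L_{,y})^2}=\sum_{k\in K}\big(\partial_x^i[\psi(Lx)c_k]\big)^2\le C_nx^{-2i}\sum_{k\in K}m_{I_k}\le C_nx^{1-2i}\,.
\]
So Lemma~\ref{lem:inplane} applies with $A=C_n$ and provides $w^L$.

With $T:=\R\setminus[-R,R)$, Lemma~\ref{lem:average}~\ref{it:constraint} gives $\av{(u^L_{,y})^2}=\psi(Lx)^2(2x-b_T(x))$. Hence $2x-\av{(u^L_{,y})^2}$ lies in $[0,2x]$. For $x\ge2/L$ it equals $b_T\le C_nm_T\le C_nL^{-2}$, by the choice of $R$. Therefore
\[
L^2\int_0^1\Big(\frac{\av{(u^L_{,y})^2}}2-x\Big)^2\dx\le L^2\int_0^{2/L}x^2\dx+\frac{C_n}{L^2}\le\frac{C_n}L\,,
\]
and we arrive at
\begin{equation}\label{eq:reduction}
\F_L(w^L,u^L)\le\int_0^1\av{(u^L_{,x})^2+(u^L_{,yy})^2}\dx+\frac{C_n^*}L\,,
\end{equation}
with a constant $C_n^*$ depending only on $n$. From now on, $n=n(L)$ is the largest integer in $[2,L]$ with $C_n^*\le\sqrt L$. It exists for large $L$; for the other values of $L$ take $w^L=0$ and $u^L=0$. Then $n(L)\to\infty$, and the last term in~\eqref{eq:reduction} tends to zero.

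\medskip\noindent
\textit{Step 3: we prove the energy inequality.}
We may assume $\F_\infty(\mu)<\infty$. By Lemma~\ref{lem:average}~\ref{it:energy} and~\eqref{eq:bins},
\begin{equation}\label{eq:bending}
\int_0^1\av{(u^L_{,yy})^2}\dx\le\sum_{k\in K}k^2\int_0^1b_k\dx\le\kappa_n\int_Q\Big(|\xi|+\frac\pi n\Big)^2\di\mu\ \longrightarrow\ \int_Q\xi^2\di\mu\,.
\end{equation}
Next let $G(r):=\int_{(0,r)\times\R}\frac{g^2}{4\xi^2}\di\mu$. This function is finite, nondecreasing and independent of $L$, and $G(r)\to0$ as $r\to0$. Again by Lemma~\ref{lem:average}~\ref{it:energy} and~\eqref{eq:bins},
\[
\sum_{k\in K}\frac1{k^2}\int_0^r\dot c_k^{\,2}\dx\le G(r)\,,\qquad\text{and hence}\qquad\sum_{k\in K}\frac{c_k^2(r)}{k^2}\le r\,G(r)\,.
\]
Here the second bound uses $c_k^2(r)\le r\int_0^r\dot c_k^{\,2}\dx$, which holds because $0\le c_k(x)\le\sqrt{2x}\to0$ as $x\to0$. The Fourier coefficients of $u^L_{,x}$ are $k^{-1}\big(\psi(Lx)\dot c_k+L\dot\psi(Lx)c_k\big)$, so the triangle inequality gives
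\begin{equation}\label{eq:stretching}
\begin{split}
\Big(\int_0^1\av{(u^L_{,x})^2}\dx\Big)^{1/2}&\le G(1)^{1/2}+\Big(4L^2\int_{1/L}^{2/L}x\,G(x)\dx\Big)^{1/2}\\
&\le G(1)^{1/2}+\big(6\,G(2/L)\big)^{1/2}\ \longrightarrow\ G(1)^{1/2}\,.
\end{split}
\end{equation}
Since $\F_\infty(\mu)=\int_Q\xi^2\di\mu+G(1)$, the inequality follows from~\eqref{eq:reduction}--\eqref{eq:stretching}.

\medskip\noindent
\textit{Step 4: we show that $(w^L,u^L)$ converges to $\mu$.}
This step does not require $\F_\infty(\mu)<\infty$. Let $\varphi\in C_0(\Omega)$. By~\eqref{eq:muL}, Fubini's theorem and the substitution $t=s/x$, we have $\int_\Omega\varphi\di\mu^L=\int_Q\Phi_L\di\mu$, where
\[
\Phi_L(s,\xi):=\int_s^1\varphi\Big(\frac st,k\Big)\,\psi\Big(\frac{Ls}t\Big)^2\rho(t)\frac{\dt}t\qquad\text{for }\xi\in I_k\,,
\]
and $\Phi_L(s,\xi):=0$ for $\xi\in T$. By~\eqref{eq:kappa}, $|\Phi_L|\le4\sup|\varphi|$. Fix $(s,\xi)\in Q$. For large $L$ we have $|\xi|<R$, $Ls\ge2$ and $s<1-\frac1n$. The factor containing $\psi$ then equals $1$, and the integral runs over the whole support of $\rho$. The measure $\rho(t)\dt/t$ concentrates at $t=1$ and its mass tends to $1$, while $|k-\xi|\le\pi/n$. Hence $\Phi_L(s,\xi)\to\varphi(s,\xi)$, and $\mu^L\stackrel*\rightharpoonup\mu$ by dominated convergence.

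It follows that $\mu^L_{,x}\to\mu_{,x}$ in the sense of distributions. Moreover, by~\eqref{eq:muL} and Lemma~\ref{lem:average}~\ref{it:constraint},~\ref{it:energy},
\[
|\mu^L_{,x}|(\Omega)\le\sum_{k\in K}\int_0^1|\dot b_k|\dx+\int_0^12x\,\partial_x\big[\psi(Lx)^2\big]\dx\le4|\mu_{,x}|(\Omega)+2\,.
\]
Thus $\mu^L_{,x}\stackrel*\rightharpoonup\mu_{,x}$. This completes the proof of Proposition~\ref{prop:upper}, and with it that of Theorem~\ref{theo:main}.
\end{proof}

\end{document}
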